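\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Oi}{\mathcal{O}_{\infty}}
\newcommand{\Ot}{\mathcal{O}_{2}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{A characterization of absorption of the Razak-Jacelon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be the Razak-Jacelon algebra. We prove that a separable C$^*$-algebra $D$ is isomorphic to $D\otimes\W$ if and only if $D$ is $\Z$-stable, $D\otimes\Oi\cong D\otimes\Ot$, and $D$ has no non-zero unital quotient. Neither simplicity nor nuclearity is assumed. For nuclear $D$, the second condition says that all closed ideals of $D$ are $KK$-contractible. We also characterize $\W$-stability by comparison of projections in Kirchberg's central sequence C$^*$-algebra. In particular, the embeddability hypothesis in Nawata's characterization of $\W$ is redundant, as he expected. Finally, we construct a simple separable exact monotracial $M_{2^\infty}$-stable $KK$-contractible C$^*$-algebra which is not $\W$-stable.
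\end{abstract}
\maketitle

\section{Introduction}

The Razak-Jacelon algebra $\W$ \cite{Raz}, \cite{J} is the stably projectionless counterpart of the Cuntz algebra $\Ot$. It is simple, separable, nuclear, monotracial and $KK$-contractible, that is, $KK$-equivalent to $\{0\}$. A C$^*$-algebra $D$ is called \emph{$\W$-stable} if $D\cong D\otimes\W$. Absorption of a strongly self-absorbing algebra, such as $\Ot$ or the Jiang-Su algebra $\Z$, is detected by a McDuff-type theorem \cite{Kir}, \cite{TW}. That theory does not apply to $\W$, since $\W$ has no non-zero projections and there is no first factor embedding of $D$ into $D\otimes\W$.

For simple nuclear algebras, $\W$-stability is understood through classification, by the work of Kirchberg and Phillips (see \cite{Rbook}), Elliott, Gong, Lin and Niu \cite{EGLN}, and Castillejos and Evington \cite{CE}. Nawata \cite[Theorem A]{Na} gave a different proof that $\W$ is the only simple separable nuclear monotracial $M_{2^\infty}$-stable $KK$-contractible C$^*$-algebra. Outside the simple case, Gabe \cite{Glift} showed that a separable nuclear strongly purely infinite C$^*$-algebra is $\Ot$-stable exactly when all its ideals are $KK$-contractible. A recent preprint of OpenAI \cite{OAI} classifies the algebras $A\otimes\W\otimes\K$, with $A$ separable and nuclear, by their cones of traces. That theorem takes $\W$-stability as its starting point. Here we determine which separable C$^*$-algebras are $\W$-stable.

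\begin{thmA} (Theorem \ref{thm:A}) \ \\
A separable C$^*$-algebra $D$ is $\W$-stable if and only if the following hold: \\
(a) $D$ is $\Z$-stable, \\
(b) $D\otimes\Oi\cong D\otimes\Ot$, \\
(c) $D$ has no non-zero unital quotient. \\
Conditions (a) and (b) together are equivalent to $\W$-stability of $D\otimes\K$. If $D$ is nuclear, then (b) holds if and only if every closed ideal of $D$ is $KK$-contractible.
\end{thmA}

It follows, for instance, that $\W$-stability passes to extensions (Corollary \ref{cor:perm}). Combined with \cite{OAI}, Theorem A extends the classification of $KK$-contractible algebras to arbitrary ideal structure (Corollary \ref{cor:class}).

The proof goes through a condition that we call property K. It asks that, on each finite set and up to each tolerance, $N+1$ copies of $\id_D$ be equivalent to $N$ copies for some $N$. This is a relation of the kind produced by stable uniqueness theorems \cite{DE}, \cite{EGLN}, except that the stabilizing map is the identity itself. We derive it from (b) by applying Higson's universal property of $KK$-theory \cite{H1}, \cite{H2} to the $K$-theory of relative central sequence algebras. The multiplicities $N$ and $N+1$ are also those at the two ends of a Razak building block. This lets us construct a projection in $(D\otimes\W)^\omega$, modulo the annihilator of $D\otimes 1$, which commutes with $D\otimes 1$ and takes the place of the missing unit of $\W$. An intertwining argument completes the proof. We use Nawata's existence and uniqueness theorems for maps out of $\W$, so we do not obtain an independent proof of his Theorem A.

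Nawata also showed in \cite[Theorem B]{Na} that a simple separable nuclear monotracial C$^*$-algebra $D$ is isomorphic to $\W$ if and only if $D$ embeds into $\W$ and has \emph{property W}. The latter means that the canonical trace $\tau_{D,\omega}$ on Kirchberg's central sequence algebra $F(D)$ takes every value in $[0,1]$ on projections, and that projections with the same non-zero trace are Murray-von Neumann equivalent. He expected that embeddability is automatic. We confirm this, and we extend the characterization to all separable C$^*$-algebras.

\begin{thmB} (Theorems \ref{thm:B1} and \ref{thm:B2}) \ \\
(1) A separable C$^*$-algebra $D$ is $\W$-stable if and only if it has no non-zero unital quotient, there is a unital homomorphism from $M_2$ to $F(D)$, and any two projections in $F(D)$ on which all lower semicontinuous $2$-quasitraces agree are Murray-von Neumann equivalent. \\
(2) Every simple separable monotracial C$^*$-algebra with property W is $\W$-stable. In particular, $\W$ is the only simple separable nuclear monotracial C$^*$-algebra with property W.
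\end{thmB}

One might hope that $KK$-contractibility could replace (b) for all simple algebras. This fails even under all the hypotheses of \cite[Theorem A]{Na}, once nuclearity is weakened to exactness.

\begin{thmC} (Theorem \ref{thm:C}) \ \\
There is a simple separable exact monotracial $M_{2^\infty}$-stable $KK$-contractible C$^*$-algebra which is not $\W$-stable.
\end{thmC}

Section \ref{sec:pre} contains the preliminaries. In Section \ref{sec:K} we define property K and give two sufficient conditions for it. Sections \ref{sec:uni} and \ref{sec:ex} treat uniqueness and existence of the substitute for the unit of $\W$. Theorems A and B are proved in Section \ref{sec:main}, and Theorem C in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:pre}

Tensor products are minimal and homomorphisms preserve adjoints. We write $\M(A)$ for the multiplier algebra, $A^\sim$ for the unitization, and $A^\omega$ for the norm ultrapower along a fixed free ultrafilter $\omega$ on $\mathbb{N}$. The projection $e_{11}+\dots+e_{NN}$ in a matrix algebra or in the compact operators $\K$ is denoted by $1_N$. Cuntz subequivalence is denoted by $\precsim$. We write $V(A)$ for the Murray-von Neumann semigroup with its algebraic order, so that $[p]\leq[q]$ if and only if $p\precsim q$. An algebra $B$ is \emph{monotracial} if it has exactly one tracial state $\tau_B$ and all its densely defined lower semicontinuous traces are bounded. For positive $b\in M_k(B)$ we then put $d(b)=\lim_n(\tau_B\otimes\mathrm{Tr})(b^{1/n})$.

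If $C$ is simple and nuclear, every closed ideal of $D\otimes C$ has the form $I\otimes C$, and the quotient is $(D/I)\otimes C$ (see \cite[Section 9.4]{BO}). So $D\otimes C$ has no non-zero unital quotient if $C$ is non-unital or if $D$ has none.

Let $\mathcal{E}$ be $\Z$, $M_{2^\infty}$ or $\Ot$. We use the following facts on separable algebras from \cite{Kir} and \cite{TW}. An algebra $D$ is $\mathcal{E}$-stable if and only if there is a unital homomorphism $\mathcal{E}\to F(D)$. For $\mathcal{E}=M_{2^\infty}$, a unital homomorphism $M_2\to F(D)$ suffices. When $D$ is $\mathcal{E}$-stable, the image of $\mathcal{E}$ can be chosen to commute with a given separable subset of $F(D)$. Finally, $\mathcal{E}$-stability passes to hereditary subalgebras, extensions and sequential inductive limits.

\subsection{The algebra $\W$}

We have $\W\otimes M_{2^\infty}\cong\W\cong\W\otimes\Z$ and $\W\otimes\Oi\cong\Ot\otimes\K$ (see \cite{J}). Both $\W$ and $\Z$ have strict comparison \cite{RZ}: $d(a)<d(b)$ implies $a\precsim b$. We use it together with the standard fact that if $a\precsim b$ and $\varepsilon>0$, then $(a-\varepsilon)_+=r^*r$ for some $r$ such that $rr^*$ lies in the hereditary subalgebra generated by $b$. For $N\geq1$, consider the Razak building block
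\[
R_N=\{f\in C([0,1],M_{N+1}) : f(0)=\lambda 1_N \text{ and } f(1)=\lambda 1_{N+1}\text{ for some }\lambda\in\mathbb{C}\}.
\]
We quote four results. References to \cite{Na} follow the numbering of the arXiv version.
\begin{enumerate}
\item[(W1)] Every faithful trace of norm at most one on $R_N$ equals $\tau_\W\circ\psi$ for some homomorphism $\psi:R_N\to\W$ \cite[Lemma 4.1]{J}.
\item[(W2)] There is a trace preserving homomorphism $\iota:\W\to\Z$ \cite[Corollary 5.14]{Na}. We fix one.
\item[(W3)] If $B\cong\W$, any two homomorphisms $\W\to B^\omega$ which pull $\tau_{B,\omega}$ back to $\tau_\W$ are conjugate by a unitary in $(B^\sim)^\omega$ \cite[Theorem 4.4]{Na}.
\item[(W4)] $A\otimes\W\cong\W$ for every simple separable nuclear monotracial $A$ \cite{EGLN}, \cite{CE}, \cite[Corollary 6.2]{Na}.
\end{enumerate}
By (W1) and (W2), every positive real number is a value of $d$ on matrices over $\W$, and also over $\Z$.

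\subsection{Approximate Murray-von Neumann equivalence}

Let $\varphi,\psi:A\to E$ be homomorphisms, let $S\subset A$ be finite and let $\varepsilon>0$. We write $\varphi\approx_{S,\varepsilon}\psi$ if there is a contraction $v\in\M(E)$ with
\[
\|v^*\varphi(a)v-\psi(a)\|<\varepsilon,\qquad \|v\psi(a)v^*-\varphi(a)\|<\varepsilon\qquad(a\in S).
\]
We write $\varphi\approx\psi$ if this holds for all $S$ and $\varepsilon$ (cf.\ \cite[Section 3]{GO2}). Maps into matrix algebras over $E$ are compared inside $E\otimes\K$. After cutting by an approximate unit, $v$ can be taken in any hereditary subalgebra containing both ranges. Hence $\approx$ is preserved under composition with homomorphisms. Tolerances add along a chain of equivalences, and they are unchanged when the same direct summand is added to both sides.

If $A$ is separable, $E=B^\omega$ and $\varphi\approx\psi$, a diagonal argument gives a contraction $v\in E$ with
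\begin{equation}\label{eq:exact}
v^*\varphi(a)v=\psi(a),\qquad v\psi(a)v^*=\varphi(a)\qquad(a\in A).
\end{equation}
For any $E$ and any contraction $v$, \eqref{eq:exact} implies
\begin{equation}\label{eq:inter}
\varphi(a)v=v\psi(a),\qquad v^*v\psi(a)=\psi(a),\qquad vv^*\varphi(a)=\varphi(a).
\end{equation}
Indeed, $x=\varphi(a)v-v\psi(a)$ satisfies $x^*x=-\psi(a)^*(1-v^*v)\psi(a)\leq0$. This gives the first two identities, and the third follows by symmetry.

\subsection{Invertible elements and intertwining}

The next lemma is a variant of Robert's result \cite{Robproj} on $\Z$-stable projectionless algebras, and the proof follows his idea of factoring into two nilpotents.

\begin{lem}\label{lem:gl}
Let $A$ be a separable C$^*$-algebra. If $A$ is stable, or if $A$ is $M_{2^\infty}$-stable and has no non-zero unital quotient, then $A\subseteq\overline{\GL(A^\sim)}$.
\end{lem}
\begin{proof}
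Nilpotent elements are limits of invertible elements, so it is enough to approximate by products of two nilpotents. In the stable case this follows from $x_1x_2\otimes e_{11}=(x_1\otimes e_{12})(x_2\otimes e_{21})$, applied with $x_1,x_2$ in matrix algebras over $A$.

In the other case $A\cong A\otimes M_{2^\infty}$ is the closure of the union of the algebras $C=A\otimes M_{2^j}$, none of which has a non-zero unital quotient. It suffices to treat $x\otimes1\in C\otimes M_{2^\infty}$ with $x\in C$. Let $h\in C$ be a strictly positive contraction. We may assume that $x=x_1x_2$, where $x_1,x_2$ lie in the hereditary subalgebra generated by $(h-\delta)_+$ for some $\delta\in(0,1)$. Let $f=f_0(h)$, where $f_0\geq0$ is continuous and is non-zero exactly on $(0,\delta)$. Then $fx_i=x_if=0$.

Modulo the ideal generated by $f$, the spectrum of $h$ misses $(0,\delta)$. That quotient is therefore unital, hence zero. So $f$ is full. Take a positive contraction $e'\in C^*(h)$ with $e'x_2=x_2$, and put $e=(2e'-1)_+$. Then $ex_2=x_2$, and by fullness $e=\sum_{i=1}^kc_i^*f^2c_i$ for some $c_i\in C$. We may assume that $k$ is a power of $2$. In $C\otimes M_k$ put
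\begin{gather*}
r=\sum_{i=1}^k fc_i\otimes e_{i1},\qquad T=\sum_{i=2}^ke_{i-1,i},\\
y_1=(x_1\otimes e_{11})r^*+x_1\otimes T^*,\qquad y_2=r(x_2\otimes e_{11})+x_2\otimes T.
\end{gather*}
We have $r^*r=e\otimes e_{11}$ and $(x_i\otimes1)r=0=r^*(x_i\otimes1)$. Hence $y_1y_2=x\otimes1$. Also $y_2r=0$ and $r^*y_1=0$, so $y_2^{k+1}=y_2(x_2\otimes T)^k=0$ and $y_1^{k+1}=(x_1\otimes T^*)^ky_1=0$.
\end{proof}

\begin{lem}\label{lem:intertwine}
Let $A$ and $B$ be non-unital separable C$^*$-algebras with $A\subseteq\overline{\GL(A^\sim)}$ and $B\subseteq\overline{\GL(B^\sim)}$. Let $\Phi:A\to B$ and $\Psi:B\to A^\omega$ be homomorphisms such that $\Psi\circ\Phi\approx\id_A$ in $A^\omega$ and $\Phi^\omega\circ\Psi\approx\id_B$ in $B^\omega$. Then $A\cong B$.
\end{lem}
\begin{proof}
An element $v$ of $A^\omega$ can be represented by invertible elements of $A^\sim$, so $v=u|v|$ for a unitary $u\in(A^\sim)^\omega$. If $v$ satisfies \eqref{eq:exact}, then $u\psi(a)=v\psi(a)$ by \eqref{eq:inter}, and so $u\psi(a)u^*=\varphi(a)$. Thus $\approx$ implies unitary equivalence for maps from separable algebras into $A^\omega$, and likewise into $B^\omega$.

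After conjugating $\Psi$ by a unitary, we may therefore assume that $\Psi\circ\Phi=\id_A$. In particular $\Phi$ is injective. We still have $\Phi^\omega\circ\Psi\approx\id_B$, so there is a unitary $w\in(B^\sim)^\omega$ with $w^*bw=\Phi^\omega(\Psi(b))$ for $b\in B$. Then $w$ commutes with $\Phi(A)$ and $w^*Bw\subseteq\Phi(A)^\omega$. These are the hypotheses of Elliott's one-sided intertwining argument \cite[Proposition 2.3.5]{Rbook}, which gives $A\cong B$.
\end{proof}

\subsection{Relative central sequence algebras}

Let $\Phi:A\to D$ be a homomorphism with $A$ separable, and let $B$ be a C$^*$-algebra. The elements $\Phi(a)\otimes1$ are multipliers of $(\M(D)\otimes B)^\omega$. Following Kirchberg \cite{Kir}, put
\[
F_\Phi(B)=\big((\M(D)\otimes B)^\omega\cap(\Phi(A)\otimes1)'\big)/\mathrm{Ann},
\]
where $\mathrm{Ann}$ is the ideal of those $x$ with $x(\Phi(A)\otimes1)=0$. We write $F_D(B)$ when $\Phi=\id_D$. Algebras of this form are also used in \cite{Na26}.

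Multiplying a representative $(x_n)_n$ by $(\Phi(e_n)\otimes1)_n$, for an approximate unit $(e_n)$ of $A$, does not change its class. So representatives can be chosen in $(D\otimes B)^\omega$. In particular $F_D(\mathbb{C})=F(D)$. The algebra $F_\Phi(B)$ is functorial in $B$, and $b\mapsto 1\otimes b$ defines a homomorphism $B^\omega\to F_\Phi(B)$ which we suppress from the notation.

A projection $p\in M_m(F_\Phi(B))$ with representative $\tilde p$ determines a homomorphism
\[
\varphi_p:A\to M_m((D\otimes B)^\omega),\qquad \varphi_p(a)=\tilde p\,(\Phi(a)\otimes1).
\]
Clearly $\varphi_{p\oplus q}=\varphi_p\oplus\varphi_q$. If $[p]=[q]$ in $V(F_\Phi(B))$, then a contractive representative of a partial isometry between $p$ and $q$ shows that $\varphi_p\approx\varphi_q$.

\begin{lem}\label{lem:converse}
Let $D$ be separable, and let $p,q\in F(D)$ be projections with $\varphi_p\approx\varphi_q$. Then $p$ and $q$ are Murray-von Neumann equivalent.
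\end{lem}
\begin{proof}
Take $v\in D^\omega$ satisfying \eqref{eq:exact} for $\varphi=\varphi_p$ and $\psi=\varphi_q$. Take positive representatives $\tilde p,\tilde q\in D^\omega\cap D'$ and put $u=\tilde pv\tilde q$. By \eqref{eq:inter}, $au=\varphi_p(a)v=v\varphi_q(a)=ua$ for $a\in D$. Moreover $u^*ua=\tilde qv^*\varphi_p(a)v=\tilde qa$, and similarly $uu^*a=\tilde pa$. So the class of $u$ implements the equivalence.
\end{proof}

\section{Property K}\label{sec:K}

Throughout this section $D$ is a separable C$^*$-algebra.

\begin{Def}
We say that $D$ has \emph{property K} if for every finite $S\subset D$ and $\varepsilon>0$ there is $N\geq1$ such that $\id_D^{\oplus N}\approx_{S,\varepsilon}\id_D^{\oplus(N+1)}$.
\end{Def}

Consider bounded sequences $x_n\in\M(D)\otimes B_n$, where the $B_n$ are C$^*$-algebras. We call $(x_n)$ \emph{central} if $\|[x_n,a\otimes1]\|\to0$ for all $a\in D$. We write $x_n\equiv y_n$ if $\|(x_n-y_n)(a\otimes1)\|\to0$ for all $a\in D$. On central sequences, $\equiv$ respects sums, products and adjoints. If such relations hold along $\omega$, they hold for a subsequence, since $D$ is separable.

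\begin{lem}\label{lem:seq}
$D$ has property K if and only if there are integers $N_n\geq1$ and a central sequence of contractions $v_n\in D\otimes M_{N_n+1}$ such that
\begin{equation}\label{eq:v}
1_{N_n}v_n=v_n,\qquad v_n^*v_n\equiv1,\qquad v_nv_n^*\equiv1_{N_n}.
\end{equation}
If $D$ has property K, then so does $D\otimes C$ for every separable $C$.
\end{lem}
\begin{proof}
Given \eqref{eq:v}, we have $v_n^*(a\otimes1_{N_n})v_n-a\otimes1\to0$ and $v_n(a\otimes1)v_n^*-a\otimes1_{N_n}\to0$. This is property K, and the multipliers $v_n\otimes1$ give property K for $D\otimes C$. Conversely, property K provides a contraction $(v_n)_n$ in $\prod_n(D\otimes M_{N_n+1})/\bigoplus_n(D\otimes M_{N_n+1})$ satisfying \eqref{eq:exact} for $\varphi(a)=(a\otimes1_{N_n})_n$ and $\psi(a)=(a\otimes1)_n$. By \eqref{eq:inter}, the sequence $(1_{N_n}v_n)$ has the required properties.
\end{proof}

We use the following results of Higson. A functor $E$ from separable C$^*$-algebras to abelian groups is \emph{split exact} if it preserves split short exact sequences. It is \emph{stable} if the corner embeddings $B\to B\otimes\K$ induce isomorphisms. A stable split exact functor is homotopy invariant \cite[Theorem 3.2.2]{H2}, and hence factors through the Kasparov category \cite{H1}. In particular it takes $KK$-equivalences to isomorphisms.

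\begin{pro}\label{pro:functor}
The functor $E(B)=K_0(F_D(B\otimes\K))$ is split exact and stable.
\end{pro}
\begin{proof}
Let $0\to I\to B\xrightarrow{\pi}C\to0$ be exact with a splitting homomorphism $\sigma$. The sequence remains split exact after tensoring with $\M(D)\otimes\K$ and taking ultrapowers. The induced maps, still denoted by $\pi$ and $\sigma$, are bimodule maps over $D\otimes1$. Suppose that $x$ commutes with $D\otimes1$ and $\pi(x)\in\mathrm{Ann}$. Then $\sigma\pi(x)\in\mathrm{Ann}$, so $x$ has the same class as $x-\sigma\pi(x)$, which comes from $F_D(I\otimes\K)$. The map $F_D(I\otimes\K)\to F_D(B\otimes\K)$ is clearly injective. Thus $F_D(\,\cdot\otimes\K)$ preserves split exact sequences, and so does $E$.

The map $\K\to\K\otimes\K$, $k\mapsto e_{11}\otimes k$, has the form $s\theta(\cdot)s^*$ with $\theta$ an isomorphism and $s\in\M(\K\otimes\K)$ an isometry. Since $s$ commutes with $D\otimes1$, it defines an isometry in the multiplier algebra of $F_D(B\otimes\K\otimes\K)$. Conjugation by such an isometry acts trivially on $K_0$. Hence $E$ is stable.
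\end{proof}

\begin{thm}\label{thm:K}
If $D\otimes\Oi$ is $\Ot$-stable, then $D$ has property K. In particular, $\W$ has property K.
\end{thm}
\begin{proof}
Put $G=F_D(\K)$, and let $p\in G$ be the class of $1\otimes e_{11}$. There are unital homomorphisms $\Ot\to F(D\otimes\Oi)\to F_D(\Oi)$, so the unit of $F_D(\Oi)$ has class zero in $K_0$. Therefore the map $E(\mathbb{C})\to E(\Oi)$ sends $[p]$ to zero. The unital inclusion $\mathbb{C}\to\Oi$ is a $KK$-equivalence, so this map is injective by Proposition \ref{pro:functor}. Hence $[p]=0$ in $K_0(G)$.

Adjoin a unit to $G$. For some $m\geq1$ there is a matrix $w=w_0+w_1$, with $w_0\in M_{m+1}(\mathbb{C})$ and $w_1\in M_{m+1}(G)$, such that $w^*w=p\oplus1^{\oplus m}$ and $ww^*=0\oplus1^{\oplus m}$. If the integers $k_n$ grow fast enough, then the projection $Q=[(1\otimes1_{k_n})_n]\in G$ acts as a unit on $p$ and on the entries of $w_1$. Then $Q^{\oplus(m+1)}$ commutes with $w$. So $v=wQ^{\oplus(m+1)}\in M_{m+1}(G)$ satisfies
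\[
v^*v=p\oplus Q^{\oplus m},\qquad vv^*=0\oplus Q^{\oplus m}.
\]
Put $N_n=mk_n$. The scalar projections $f_n=e_{11}\oplus1_{k_n}^{\oplus m}$ and $f_n'=0\oplus1_{k_n}^{\oplus m}\leq f_n$ have ranks $N_n+1$ and $N_n$. Represent $v$ by contractions $v_n\in D\otimes M_{m+1}(\K)$ with $v_n=f_n'v_nf_n$. Identifying $f_nM_{m+1}(\K)f_n$ with $M_{N_n+1}$ and passing to a subsequence, we obtain \eqref{eq:v}.

The last assertion follows from $\W\otimes\Oi\cong\Ot\otimes\K$.
\end{proof}

For the second sufficient condition, suppose that $D$ is $M_{2^\infty}$-stable and write $D=D_0\otimes\bigotimes_{n\geq1}M_{2^n}$. Let $q_n\in\M(D)$ be a minimal projection of the $n$th factor, and put $q_\infty=[(q_n)_n]\in F(D)$. Then
\begin{equation}\label{eq:small}
k[q_\infty]\leq[1-q_\infty]\quad\text{in }V(F(D))\text{ for every }k\in\mathbb{N}.
\end{equation}

\begin{lem}\label{lem:uhf}
If $1-q_\infty$ is Murray-von Neumann equivalent to $1$ in $F(D)$, then $D$ has property K.
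\end{lem}
\begin{proof}
Let $u_n\in D$ be contractions representing an isometry with range projection $1-q_\infty$, and put $N_n=2^n-1$. In the tensor product of the $n$th factor with $M_{N_n+1}$, the projections $(1-q_n)\otimes1$ and $1\otimes1_{N_n}$ both have rank $2^n(2^n-1)$. Let $w_n$ be a partial isometry in that tensor product from the first projection to the second. The sequence $(w_n)$ is central. Hence $v_n=w_n(u_n\otimes1)$ is central and satisfies \eqref{eq:v} along $\omega$.
\end{proof}

\section{Uniqueness theorem}\label{sec:uni}

In this section $A$ is a separable C$^*$-algebra with property K, and $\Phi:A\to D$ is a homomorphism.

\begin{thm}\label{thm:uni}
Let $B$ be a C$^*$-algebra, and let $p$ and $q$ be projections in matrix algebras over $F_\Phi(B)$. Suppose that for arbitrarily large $l\in\mathbb{N}$ there is $e\in V(F_\Phi(B))$ with
\begin{equation}\label{eq:sandwich}
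le\leq[p]\leq(l+2)e,\qquad le\leq[q]\leq(l+2)e.
\end{equation}
Then $\varphi_p\approx\varphi_q$.
\end{thm}
\begin{proof}
Fix a finite set $S\subset A$ and $\varepsilon>0$. Let $N$ be given by property K, with an implementing contraction $v\in M_{N+1}(A)$. For $x\in V(F_\Phi(B))$, the map $\varphi_x$ is well defined up to $\approx$. Applying $\varphi_x$ to the entries of $v$ gives $\varphi_{Nx}\approx_{S,\varepsilon}\varphi_{(N+1)x}$. Adding a common direct summand, we get
\begin{equation}\label{eq:absorb}
Nx\leq y\quad\Longrightarrow\quad\varphi_{y}\approx_{S,\varepsilon}\varphi_{y+x}.
\end{equation}

Take $l\geq2N^2$ and $e$ as in \eqref{eq:sandwich}, and write $[p]=le+r$. From $le+r\leq(l+2)e$ we obtain $le+jr\leq(l+2j)e$ for all $j$ by induction. In particular $Nr\leq(l+2N)e$. We also have $N(2Ne)\leq le$. Now apply \eqref{eq:absorb} three times, with $x=2Ne$, $x=r$ and $x=2Ne$:
\[
\varphi_p\approx\varphi_{le+r}\approx_{S,\varepsilon}\varphi_{(l+2N)e+r}\approx_{S,\varepsilon}\varphi_{(l+2N)e}\approx_{S,\varepsilon}\varphi_{le}.
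\]
The same holds for $q$, so $\varphi_p\approx_{S,6\varepsilon}\varphi_q$.
\end{proof}

\begin{Def}
Let $B$ be $\W$ or $\Z$, and let $t>0$. A projection $p\in F_\Phi(B)$, or in a matrix algebra over it, has \emph{rank $t$} if $b\precsim p\precsim b'$ whenever $b,b'$ are positive matrices over $B$ with $d(b)<t<d(b')$.
\end{Def}

\begin{rem}\label{rem:rank}
(i) The unit of $F_\Phi(\Z)$ has rank one, by strict comparison in $\Z$. \\
(ii) A homomorphism $F_\Psi(\W)\to F_\Phi(\W)$ which is compatible with the canonical maps from $\W$ preserves ranks. \\
(iii) The map $\iota_*:F_\Phi(\W)\to F_\Phi(\Z)$ preserves ranks. Indeed, let $p$ have rank $t$, and let $b,b'$ be positive matrices over $\Z$ with $d(b)<t<d(b')$. Choose positive matrices $w,w'$ over $\W$ with $d(b)<d(w)<t<d(w')<d(b')$. Then $b\precsim\iota(w)\precsim\iota_*(p)\precsim\iota(w')\precsim b'$.
\end{rem}

\begin{cor}\label{cor:uni}
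Let $B$ be $\W$ or $\Z$, and suppose that $F_\Phi(B)$ contains a projection of each rank $t\in(0,1]$. Then $\varphi_p\approx\varphi_q$ for all projections $p,q\in F_\Phi(B)$ of rank one.
\end{cor}
\begin{proof}
Given $l$, let $e$ have rank $1/(l+1)$. Choose $b,b'$ with
\[
\frac1{l+2}<d(b)<\frac1{l+1}<d(b')<\frac1l.
\]
Then $e^{\oplus l}\precsim b'^{\oplus l}\precsim p\precsim b^{\oplus(l+2)}\precsim e^{\oplus(l+2)}$, and the same is true for $q$. Theorem \ref{thm:uni} applies.
\end{proof}

\section{Existence theorem}\label{sec:ex}

\begin{thm}\label{thm:ex}
Let $D$ be a separable C$^*$-algebra with property K. For every $t\in(0,1]$, the algebra $F_D(\W)$ contains a projection of rank $t$.
\end{thm}
\begin{proof}
Take $N_n$ and $v_n$ as in Lemma \ref{lem:seq}. We first build approximate projections over the blocks $R_{N_n}$.

Fix continuous functions $\alpha,\beta,g,g_0:[0,1]\to[0,1]$ with the following properties:
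\begin{itemize}
\item $\alpha^2+\beta^2=1$, $\alpha(1/2)=0$, and $\beta=0$ outside $[1/4,3/4]$;
\item $g(0)=g(1)=0$, and $g=1$ on $[1/4,3/4]$;
\item $g_0$ is non-zero exactly on $(1/4,3/4)$.
\end{itemize}
We regard $g$ and $g_0$ as scalar-valued elements of $R_{N_n}$. Define step functions on $[0,1]$, with values in $\M(D)\otimes M_{N_n+1}$, by
\[
(x_n(s),y_n(s))=\begin{cases}(v_n,1_{N_n})& s\leq1/2,\\ (1,1)& s>1/2.\end{cases}
\]
Put
\[
\xi_n=\begin{pmatrix}\alpha x_n\\ \beta\end{pmatrix},\qquad
P_n=\begin{pmatrix}\alpha^2y_n&\alpha\beta x_n\\ \alpha\beta x_n^*&\beta^2\end{pmatrix},\qquad
z_n=g^{1/2}\xi_n,\qquad k_n=(1-g)y_n.
\]
These functions are continuous, because $\alpha$ and $1-g$ vanish at $1/2$. The functions $\alpha^2y_n$ and $k_n$ belong to $R_{N_n}$. The other entries of $P_n$, and the entries of $z_n$, vanish at both endpoints. So $P_n$ and $z_n$ are matrices over $\M(D)\otimes R_{N_n}$.

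All these sequences are central. Computing over $\M(D)\otimes C([0,1],M_{N_n+1})$ with \eqref{eq:v}, we find $\xi_n^*\xi_n\equiv1$ and $\xi_n\xi_n^*\equiv P_n$. Moreover $(1-g)P_n=k_n\oplus0$, since $\beta=0$ wherever $g<1$. Therefore
\begin{equation}\label{eq:P}
P_n=P_n^*\equiv P_n^2,\qquad z_n^*z_n\equiv g,\qquad P_n\equiv z_nz_n^*+(k_n\oplus0).
\end{equation}

Next we map into $\W$. Choose non-atomic measures $\nu_n$ on $[0,1]$ with full support and total mass $tn/(n+1)$, such that the complement of $(1/4,3/4)$ has mass less than $t/(n+1)$. By (W1) there are homomorphisms $\psi_n:R_{N_n}\to\W$ with $\tau_\W(\psi_n(f))=\int\mathrm{tr}(f(s))\,d\nu_n(s)$, where $\mathrm{tr}$ is normalized. Then
\begin{equation}\label{eq:ranks}
d(\psi_n(g_0))\to t,\qquad d(\psi_n(g)\oplus\psi_n(k_n))<t.
\end{equation}
Put $\hat g=(\psi_n(g))_n$ and $\hat k=(\psi_n(k_n))_n$ in $\W^\omega$. Applying $\id\otimes\psi_n$ to \eqref{eq:P} yields a projection $P\in M_2(F_D(\W))$ and a column $z$ over $F_D(\W)$ with $z^*z=\hat g$ and $P=zz^*+(\hat k\oplus0)$. Hence
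\[
\hat g\precsim P\precsim\hat g\oplus\hat k.
\]

We check that $P$ has rank $t$. Let $b$ be a positive matrix over $\W$ with $d(b)<t$. By \eqref{eq:ranks} and strict comparison, for large $n$ there is $r_n$ such that $r_n^*r_n=(b-1/n)_+$ and $r_nr_n^*$ lies in the hereditary subalgebra generated by $\psi_n(g_0)$. The sequence $r=(r_n)_n$ is bounded, and $\hat gr=r$ because $gg_0=g_0$. So $b=r^*\hat gr\precsim P$.

Now let $d(b')>t$, and choose $\delta>0$ with $d((b'-\delta)_+)>t$. By \eqref{eq:ranks}, there are $r_n$ such that $r_n^*r_n=(\psi_n(g)\oplus\psi_n(k_n)-1/n)_+$ and $r_nr_n^*$ lies in the hereditary subalgebra generated by $(b'-\delta)_+$. Let $f$ be a non-negative continuous function with $f(0)=0$ and $f=1$ on $[\delta,\infty)$. Then $r=(r_n)_n$ satisfies $\hat g\oplus\hat k=r^*f(b')r$. So $P\precsim b'$.

Finally, a strictly positive element $h\in\W$ has $d(h)=1\geq t$. Using \eqref{eq:ranks} once more, we find a row $r\in M_{1,2}(\W^\omega)$ with $r^*r=\hat g\oplus\hat k$. Then $P\precsim rr^*\in F_D(\W)$. Thus $P$ is Murray-von Neumann equivalent to a projection in $F_D(\W)$, which also has rank $t$.
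\end{proof}

\section{Characterization of $\W$-stability}\label{sec:main}

\begin{pro}\label{pro:iso}
Let $D$ be a non-unital separable $\Z$-stable C$^*$-algebra with property K. Suppose that $D\subseteq\overline{\GL(D^\sim)}$ and $D\otimes\W\subseteq\overline{\GL((D\otimes\W)^\sim)}$. Then $D\cong D\otimes\W$.
\end{pro}
\begin{proof}
Since $\Z$ is strongly self-absorbing, there is an isomorphism $\mu:D\otimes\Z\to D$ such that $a\mapsto\mu(a\otimes1)$ is approximately unitarily equivalent to $\id_D$. By Theorem \ref{thm:ex} there is a projection $P\in F_D(\W)$ of rank one. Put
\[
\Phi=\mu\circ(\id_D\otimes\iota):D\otimes\W\to D,\qquad\Psi=\varphi_P:D\to(D\otimes\W)^\omega.
\]
By Lemma \ref{lem:intertwine}, it suffices to show that $\Phi^\omega\circ\Psi\approx\id_D$ and $\Psi\circ\Phi\approx\id_{D\otimes\W}$.

For the first relation, note that $(\id_D\otimes\iota)^\omega\circ\Psi=\varphi_{\iota_*(P)}$. By Theorem \ref{thm:ex} and Remark \ref{rem:rank}, the algebra $F_D(\Z)$ has projections of all ranks in $(0,1]$, and both $\iota_*(P)$ and $1$ have rank one. Corollary \ref{cor:uni} gives $\varphi_{\iota_*(P)}\approx\varphi_1$, and $\varphi_1(a)=a\otimes1$. Composing with $\mu^\omega$ proves the first relation.

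For the second relation we work in $F_\Phi(\W)$. The domain $D\otimes\W$ of $\Phi$ has property K by Lemma \ref{lem:seq}. There are two homomorphisms into $F_\Phi(\W)$.

The first is the map $F_D(\W)\to F_\Phi(\W)$ which is the identity on representatives. It preserves ranks, so $F_\Phi(\W)$ has projections of all ranks in $(0,1]$. The image $P'$ of $P$ has rank one, and $\varphi_{P'}=\Psi\circ\Phi$.

To define the second, extend $\mu$ to multipliers and put $j(w)=\mu(1\otimes\iota(w))\in\M(D)$ for $w\in\W$. Then
\[
\Phi(a\otimes w)=\mu(a\otimes1)j(w)=j(w)\mu(a\otimes1).
\]
Hence $j\otimes\id_\W$, applied to representatives in $(\W\otimes\W)^\omega$, induces a homomorphism $F_\W(\W)\to F_\Phi(\W)$. For an approximate unit $(e_n)$ of $\W$ we have $j(e_n)\Phi(x)\to\Phi(x)$ for all $x$. So this homomorphism is compatible with the canonical maps from $\W$, and it preserves ranks.

By Theorems \ref{thm:K} and \ref{thm:ex}, there is a projection $Q\in F_\W(\W)$ of rank one. Let $Q'$ be its image in $F_\Phi(\W)$. Corollary \ref{cor:uni} gives $\Psi\circ\Phi=\varphi_{P'}\approx\varphi_{Q'}$. By construction,
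\[
\varphi_{Q'}(a\otimes w)=(\mu\otimes\id_\W)^\omega(a\otimes\sigma(w)),
\]
where $\sigma=(\iota\otimes\id_\W)^\omega\circ\varphi_Q:\W\to(\Z\otimes\W)^\omega$.

We claim that $\sigma$ is trace preserving. For $w\in\W_+$, the formula
\[
T_w(x)=(\tau_\W\otimes\tau_\W)_\omega(x(w\otimes1))
\]
defines a positive tracial functional on $F_\W(\W)$ whose restriction to $\W$ is $\tau_\W(w)\tau_\W$. Since $Q$ has rank one, $\tau_\W(w)d(b)\leq T_w(Q)\leq\tau_\W(w)d(b')$ whenever $d(b)<1<d(b')$. Thus $T_w(Q)=\tau_\W(w)$. As $\iota$ is trace preserving, the claim follows.

By (W3), $\sigma$ is unitarily equivalent to $w\mapsto1\otimes w$. Tensoring the unitary with $1\in\M(D)$, we see that $\varphi_{Q'}$ is equivalent to $a\otimes w\mapsto\mu(a\otimes1)\otimes w$. This map is approximately unitarily equivalent to $\id_{D\otimes\W}$, which proves the second relation.
\end{proof}

\begin{thm}\label{thm:equiv}
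For a separable C$^*$-algebra $D$, the following are equivalent: \\
(i) $D\otimes\Oi\cong D\otimes\Ot$, \\
(ii) $D$ has property K, \\
(iii) $D\otimes\Z\otimes\K\cong D\otimes\W\otimes\K$. \\
If $D$ has no non-zero unital quotient, they are also equivalent to \\
(iv) $D\otimes\Z\cong D\otimes\W$.
\end{thm}
\begin{proof}
We may assume that $D\neq\{0\}$. Since $\Oi\otimes\Ot\cong\Ot\cong\Ot\otimes\Ot$, condition (i) says that $D\otimes\Oi$ is $\Ot$-stable. So (i) implies (ii) by Theorem \ref{thm:K}.

If (ii) holds, then Lemmas \ref{lem:seq} and \ref{lem:gl} allow us to apply Proposition \ref{pro:iso} to $D\otimes\Z\otimes\K$. This gives (iii), because $\Z\otimes\W\cong\W$.

If (iii) holds, tensoring with $\Oi$ gives $D\otimes\Oi\otimes\K\cong D\otimes\Ot\otimes\K$. Hence the hereditary subalgebra $D\otimes\Oi$ is $\Ot$-stable, and (i) holds.

Clearly (iv) implies (iii). Suppose that (ii) and (iii) hold and that $D$ has no non-zero unital quotient. By (iii), $D\otimes\Z$ is a hereditary subalgebra of an $M_{2^\infty}$-stable algebra, so it is $M_{2^\infty}$-stable. Thus Lemma \ref{lem:gl} applies to both $D\otimes\Z$ and $D\otimes\Z\otimes\W$. Proposition \ref{pro:iso}, applied to $D\otimes\Z$, gives (iv).
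\end{proof}

\begin{thm}\label{thm:A}
Let $D$ be a separable C$^*$-algebra. \\
(1) $D\otimes\K$ is $\W$-stable if and only if $D$ is $\Z$-stable and $D\otimes\Oi\cong D\otimes\Ot$. \\
(2) $D$ is $\W$-stable if and only if $D$ is $\Z$-stable, $D\otimes\Oi\cong D\otimes\Ot$, and $D$ has no non-zero unital quotient. \\
(3) If $D$ is nuclear, then $D\otimes\Oi\cong D\otimes\Ot$ if and only if every closed ideal of $D$ is $KK$-contractible.
\end{thm}
\begin{proof}
A $\W$-stable algebra is $\Z$-stable and has no non-zero unital quotient, and $\Z$-stability passes from $D\otimes\K$ to $D$. So (1) and (2) follow from Theorem \ref{thm:equiv}.

For (3), the algebra $D\otimes\Oi$ is separable, nuclear and strongly purely infinite \cite{KR}. By Gabe's theorem \cite{Glift}, it is $\Ot$-stable if and only if all its closed ideals are $KK$-contractible. These ideals are the algebras $I\otimes\Oi$, with $I$ a closed ideal of $D$, and $I\otimes\Oi$ is $KK$-equivalent to $I$.
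\end{proof}

\begin{cor}\label{cor:perm}
A separable C$^*$-algebra $D$ is $\W$-stable in each of the following cases: \\
(i) $D$ has a closed ideal $I$ such that $I$ and $D/I$ are $\W$-stable, \\
(ii) $D$ is the inductive limit of a sequence of separable $\W$-stable C$^*$-algebras, \\
(iii) $D$ is a hereditary subalgebra of a separable $\W$-stable C$^*$-algebra and has no non-zero unital quotient, \\
(iv) $D$ is a $C_0(X)$-algebra with $\W$-stable fibres, where $X$ is locally compact, metrizable and finite-dimensional.
\end{cor}
\begin{proof}
Tensoring with $\Oi$ respects each of these constructions. So $D$ is $\Z$-stable and $D\otimes\Oi$ is $\Ot$-stable, by \cite{TW} in cases (i)--(iii) and by \cite[Theorem 4.6]{HRW} in case (iv).

It remains to exclude a homomorphism $\pi$ from $D$ onto a non-zero simple unital algebra. In case (i), $\pi$ either factors through $D/I$ or is surjective on $I$. In case (ii), the image of some term of the sequence contains an invertible element, and so contains the unit. In case (iv), $\pi$ factors through a fibre. Each of these produces a non-zero unital quotient of a $\W$-stable algebra, which is impossible.
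\end{proof}

Let $T(A)$ be the topological cone of all lower semicontinuous $[0,\infty]$-valued traces on $A$ \cite{ERS}. Theorem 1.1 of the preprint \cite{OAI} states that $T(A)\cong T(B)$ implies $A\otimes\W\otimes\K\cong B\otimes\W\otimes\K$ for separable nuclear $A$ and $B$. The next corollary is the only statement in this paper that depends on it.

\begin{cor}\label{cor:class}
Let $D_1$ and $D_2$ be separable nuclear $\Z$-stable C$^*$-algebras all of whose closed ideals are $KK$-contractible. Then $D_1\otimes\K\cong D_2\otimes\K$ if and only if $T(D_1)\cong T(D_2)$.
\end{cor}
\begin{proof}
The cone $T$ is an invariant of stable isomorphism, and $D_i\otimes\K\cong D_i\otimes\W\otimes\K$ by Theorem \ref{thm:A}.
\end{proof}

We turn to central sequences. By a quasitrace we mean a lower semicontinuous $[0,\infty]$-valued $2$-quasitrace. We need the following consequence of \cite[Theorem 4.4]{ERS} and \cite[Proposition 2.2.6]{Robcone}. If $p,q$ are projections in a C$^*$-algebra and $\tau(p)\leq\tau(q)$ for all quasitraces $\tau$, then for each $\varepsilon>0$ there are $m,n\in\mathbb{N}$ with $m/n>1-\varepsilon$ and $m[p]\leq n[q]$.

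\begin{thm}\label{thm:B1}
A separable C$^*$-algebra $D$ is $\W$-stable if and only if the following hold: \\
(i) there is a unital homomorphism from $M_2$ to $F(D)$, \\
(ii) projections $p,q\in F(D)$ such that $\tau(p)=\tau(q)$ for all quasitraces $\tau$ on $F(D)$ are Murray-von Neumann equivalent, \\
(iii) $D$ has no non-zero unital quotient.
\end{thm}
\begin{proof}
Assume (i)--(iii). By (i), $D$ is $M_{2^\infty}$-stable, and hence $\Z$-stable. By \eqref{eq:small}, every quasitrace satisfies $\tau(1-q_\infty)\leq\tau(1)\leq(1+1/k)\tau(1-q_\infty)$ for all $k$. So (ii) shows that $1-q_\infty$ is equivalent to $1$. Lemma \ref{lem:uhf} gives property K, and Theorem \ref{thm:equiv} gives $D\cong D\otimes\W$.

Conversely, let $D$ be $\W$-stable. Then $D$ is $M_{2^\infty}$-stable and has property K, and (i) and (iii) hold. Let $p,q$ be as in (ii) and fix $i\in\mathbb{N}$. Choose $m,n,m',n'$ with
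\[
m[p]\leq n[q],\qquad m'[q]\leq n'[p],\qquad \frac mn>1-2^{-i},\qquad\frac{n'}{m'}<1+2^{-i}.
\]
These inequalities already hold in $V(C)$ for some separable unital subalgebra $C\subseteq F(D)$ containing $p$ and $q$. Multiply the first by $\lfloor2^j/n\rfloor$ and the second by $\lceil2^j/m'\rceil$. For large $j$ we obtain
\[
(2^i-1)2^{j-i}[p]\leq2^j[q]\leq(2^i+1)2^{j-i}[p]\quad\text{in }V(C).
\]
There is a unital copy of $M_{2^j}$ in $F(D)\cap C'$. Let $f$ be a projection of rank $2^{j-i}$ in this copy. Under $V(C\otimes M_{2^j})\cong V(C)$, the projections $p\otimes1$, $q\otimes1$ and $p\otimes f$ correspond to $2^j[p]$, $2^j[q]$ and $2^{j-i}[p]$. So \eqref{eq:sandwich} holds in $V(F(D))$ with $l=2^i-1$ and $e=[pf]$. Theorem \ref{thm:uni}, with $B=\mathbb{C}$, gives $\varphi_p\approx\varphi_q$. Now (ii) follows from Lemma \ref{lem:converse}.
\end{proof}

In the next theorem, property W is understood as in the introduction, with no nuclearity assumption.

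\begin{thm}\label{thm:B2}
Let $D$ be a simple separable monotracial C$^*$-algebra. If $D$ has property W, then $D$ is $\W$-stable. If $D$ is nuclear, then $D$ has property W if and only if $D\cong\W$.
\end{thm}
\begin{proof}
Assume property W. As in \cite[Lemma 4.1]{Na}, a projection of trace $1/2$ is equivalent to its complement, so $D$ is $M_{2^\infty}$-stable. By \eqref{eq:small} we have $\tau_{D,\omega}(1-q_\infty)=1$. Hence $1-q_\infty$ is equivalent to $1$, and $D$ has property K by Lemma \ref{lem:uhf}.

If $D$ were unital, then \eqref{eq:v} would make $1\otimes1_{N_n+1}$ equivalent to $1\otimes1_{N_n}$ for large $n$. This is impossible in the presence of a tracial state. So $D$ is simple and non-unital, and Theorem \ref{thm:equiv} gives $D\cong D\otimes\W$.

If $D$ is also nuclear, then $D\cong\W$ by (W4). Conversely, $\W$ has property W by \cite[Corollary 3.11]{Na}.
\end{proof}

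\begin{rem}
Nawata proposed to deduce Theorem \ref{thm:B2} in the nuclear case from a positive answer to \cite[Question 6.5]{Na}. That question asks whether every simple separable exact stably projectionless monotracial C$^*$-algebra with amenable trace embeds into $\W$. Our proof bypasses the question and does not answer it.
\end{rem}

\section{A non-nuclear example}\label{sec:example}

The example below combines Powers' averaging argument \cite{Pow} with an idea going back to Akemann and Ostrand \cite{AO1} and Connes \cite{Con}: a spectral gap for the conjugation action produces a compact operator from the left and right actions.

\begin{thm}\label{thm:C}
There is a simple separable exact monotracial $M_{2^\infty}$-stable $KK$-contractible C$^*$-algebra $D$ without property K. In particular, $D$ is not $\W$-stable and $D\otimes\Oi$ is not $\Ot$-stable.
\end{thm}
\begin{proof}
Let $X$ be the space of unoriented affine lines in $\mathbb{R}^2$. It is the real projective plane with one point removed, so $K_0(C_0(X))=\mathbb{Z}/2$ and $K_1(C_0(X))=0$. The group $H$ of orientation preserving Euclidean motions acts transitively on $X$. It preserves a non-zero Radon measure $\nu$, which is unique up to a scalar.

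Let $\Gamma$ be the free group on $s_1,\dots,s_4$, and put $\Lambda=\langle s_1,s_2\rangle$. Let $\Lambda$ act trivially on $X$, let $s_3$ act by a rotation of infinite order, and let $s_4$ act by a non-zero translation. The image of $\Gamma$ is dense in $H$. Hence the action of $\Gamma$ is minimal, and its invariant Radon measures are the multiples of $\nu$.

Let $C=C_0(X)\rtimes_r\Gamma$, with canonical unitaries $u_s\in\M(C)$ and faithful conditional expectation $\mathbb{E}:C\to C_0(X)$. Fix $x_0\in X$ and $f\in C_c(X)_+$ with $f(x_0)=1$. Put
\[
C_1=\overline{fCf},\qquad D=C_1\otimes M_{2^\infty}.
\]
Then $D$ is separable and $M_{2^\infty}$-stable. It is exact because $\Gamma$ is exact.

\emph{Simplicity and traces.} Let $S\subset\Gamma\setminus\{1\}$ be finite. Centralizers of non-trivial elements of $\Gamma$ are cyclic, so some $h\in\Lambda$ commutes with no element of $S$. For $s\in S$, the elements $h$ and $s$ are then free, and so the conjugates $h^ish^{-i}$ form a free family. By \cite{AO2}, $\|\sum_{i=1}^nu_{h^ish^{-i}}\|\leq2\sqrt n$. Since $u_h$ commutes with $C_0(X)$, approximation by finite sums shows that
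\begin{equation}\label{eq:powers}
\mathbb{E}(c)\in\overline{\mathrm{conv}}\{u_hcu_h^*:h\in\Lambda\}\qquad(c\in C).
\end{equation}
Thus every non-zero closed ideal of $C$ meets $C_0(X)$ non-trivially. By minimality, $C$ is simple.

A densely defined lower semicontinuous trace $\tau$ on $C_1$ extends to one on $C$. The extension is given on $C_c(X)$ by an invariant Radon measure, hence by a multiple of $\nu$. There is a positive element of $C_c(X)$ that acts as a unit on $C_1$, so $\tau$ is bounded on $C_1$. The $u_h$ with $h\in\Lambda$ are multipliers of $C_1$, and \eqref{eq:powers} gives $\tau=\tau\circ\mathbb{E}$ on $C_1$. So $\tau$ is a multiple of the non-zero trace $c\mapsto\int\mathbb{E}(c)\,d\nu$. Therefore $C_1$ and $D$ are simple and monotracial.

\emph{$KK$-contractibility.} The algebra $A=C_0(X)\otimes M_{2^\infty}$ satisfies the UCT and has trivial $K$-theory, so it is $KK$-contractible. For separable $B$, Pimsner's six-term exact sequence \cite{Pim} for the action of $\Gamma$ on its Cayley tree connects $KK_*(B,A\rtimes_r\Gamma)$ with sums of copies of $KK_*(B,A)=0$. Taking $B=A\rtimes_r\Gamma$ shows that $A\rtimes_r\Gamma=C\otimes M_{2^\infty}$ is $KK$-contractible. So is its full hereditary subalgebra $D$.

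\emph{Failure of property K.} Represent $C$ on $\ell^2(\Gamma)$ by $\pi(g)\delta_s=g(sx_0)\delta_s$ for $g\in C_0(X)$, and $\pi(u_t)\delta_s=\delta_{ts}$. For $h\in\Lambda$, the unitary $\rho_h:\delta_s\mapsto\delta_{sh^{-1}}$ commutes with $\pi(C)$, because $h$ fixes $x_0$. Put
\[
T=\frac14\sum_{h\in\{s_1^{\pm1},s_2^{\pm1}\}}\pi(u_h)\rho_h.
\]
Then $T\delta_1=\delta_1$. The conjugation action of $\Lambda$ on $\Gamma\setminus\{1\}$ has amenable stabilizers, so the corresponding representation is weakly contained in the regular one. By Kesten's theorem \cite{Kes}, $T$ has norm at most $\sqrt3/2$ on $\delta_1^\perp$. So $T^m$ converges in norm to the projection $e$ onto $\mathbb{C}\delta_1$. Since $\pi(f)e=e$, and $fu_h\in C_1$ for $h\in\Lambda$, we conclude that
\begin{equation}\label{eq:compact}
e=\lim_m\pi(f)T^m\in\overline{\mathrm{span}}\{\pi(c)\rho_h:c\in C_1,\ h\in\Lambda\}.
\end{equation}

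Suppose that $D$ has property K, and take $N_n$ and $v_n$ as in Lemma \ref{lem:seq}. After a perturbation, we may assume that $v_n\in C_1\otimes M_{2^{k_n}}\otimes M_{N_n+1}$ for some $k_n$. Put $V_n=(\pi\otimes\id)(v_n)$. This is a contraction on $\ell^2(\Gamma)\otimes\mathbb{C}^{d_n}$, where $d_n=2^{k_n}(N_n+1)$, and it commutes with each $\rho_h\otimes1$. The operators $Y$ on $\ell^2(\Gamma)$ with
\[
\|[V_n,Y\otimes1]\|\to0\quad\text{and}\quad\|(V_n^*V_n-1)(Y\otimes1)\|\to0
\]
form a closed subspace. It contains every $\pi(c)\rho_h$ in \eqref{eq:compact}, so it contains $e$. Hence the scalar matrices $Y_n=(e\otimes1)V_n(e\otimes1)\in M_{d_n}$ satisfy $\|Y_n^*Y_n-1\|\to0$, and they are eventually invertible. But $1_{N_n}v_n=v_n$ forces $Y_n$ to have rank at most $2^{k_n}N_n<d_n$. This is a contradiction.

The last assertion follows from Theorem \ref{thm:equiv}.
\end{proof}

\end{document}
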